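# A short proof of the Gould–Johnson non-coherence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gould and Johnson proved that a certain configuration of elements in a right Ehresmann monoid obstructs left coherence. We give a proof of a few lines, based on the invariance of a single stabiliser. It uses neither the Ehresmann axioms nor three of the five original hypotheses. As a consequence, free inverse, free ample and free Ehresmann monoids of rank at least 2 embed in no left or right coherent monoid. We also give short proofs of Gould and Johnson's embedding and weak coherence theorems, and answer their question on weak coherence of the two-sided free Ehresmann monoid.

## 1. Introduction

A monoid $M$ is *left coherent* if every finitely generated subact of every finitely presented left $M$-act is finitely presented. It is *weakly left coherent* if every finitely generated left ideal is finitely presented as an act. The right-handed notions are dual.

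### Previous results

Gould and Hartmann [GH] proved that free inverse, free ample and free left ample monoids of rank at least 2 are not left coherent. Brookes, Gould and Ruškuc [BGR] found a configuration, involving an infinite subgroup, that occurs in no left or right coherent monoid. Gould and Johnson [GJ] generalised the negative results of [GH] to the theorem below, which is their main result.

Let $E$ be a semilattice of idempotents in a monoid $F$. Write $s\le_E t$ if every $e\in E$ with $te=t$ satisfies $se=s$. The monoid $F$ is *right $E$-Ehresmann* if the equivalence associated with this preorder is a right congruence and the class of each $s$ contains exactly one element $s^*$ of $E$.

**Theorem GJ** ([GJ, Theorem 4.3]). *Let $F$ be a right $E$-Ehresmann monoid, and let $M$ be a subsemigroup of $F$ that is a monoid. Suppose that:*

1. *there is a map $t\mapsto t^+$ from $F$ to $E$ such that $tx=t^+x^*$ whenever $t,x\in M$ and $tx\in E$;*
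2. *if $t,x,y,w\in M$, $tx\in E$ and $xw=yw$, then $ty\in E$;*
3. *there are $a,b\in M$ such that*
   - *(i) $b,ba,ba^2,\dots$ are pairwise incomparable under $\le_E$;*
   - *(ii) $M\cap(E_{i+1}\setminus E_i)\ne\emptyset$ for all $i\ge0$, where $E_i=\{f\in E:fba^i=ba^i\}$;*
   - *(iii) for $i\geq 0$ and $x,y\in M$, if $xba^i=yba^i$ and $x^*ba^i=ba^i$, then $y^*ba^i=ba^i$.*

*Then $M$ is not left coherent.*

The only previous proof I know is the one in [GJ]. It assigns depths to idempotents and takes a shortest rewriting sequence from an idempotent of a suitable depth to $1$. It then uses all five hypotheses and the Ehresmann axioms to show that the next term is again an idempotent of that depth.

Gould and Johnson deduce that free Ehresmann and free left Ehresmann monoids of rank at least 2 are not left coherent. Heath [H, Theorem 5.8] has since proved the same for free left $h$-Ehresmann monoids.

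### What is new

We prove the following stronger statement.

**Theorem 1.** *Let $M$ be any monoid and let $a,b\in M$. For $n\ge0$ put*
$$w_n=ba^n,\qquad \Sigma_n=\{u\in M:uw_n=w_n\}.$$
*Suppose that*

- **(A)** *$w_m\in Mw_n$ only if $m=n$;*
- **(B)** *the chain $\Sigma_0\subseteq\Sigma_1\subseteq\cdots$ is not eventually constant.*

*Then $M$ is not left coherent.*

We test coherence on the same congruence as [GH], [BGR] and [GJ]. The new observation is that, if this congruence is finitely generated, then rewriting preserves the whole stabiliser $\Sigma_N$ for large $N$. There is then no need to keep the terms idempotent, to factorise them, or to choose a shortest sequence.

Section 2 proves Theorem 1 and Theorem GJ from the definitions. The remaining sections are supplementary. Section 3 recovers and strengthens the applications to free objects. Section 4 reproves the embedding and weak coherence theorems of [GJ], and extends the latter to the two-sided case.

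## 2. Proof of the main theorem

We use two standard facts, with proofs included for completeness.

**(F1)** *If a left congruence on $M$ is generated by a symmetric set $H$, then any two related elements are joined by a finite sequence of steps $tx\to ty$, with $t\in M$ and $(x,y)\in H$.*

Indeed, being so joined is a left congruence containing $H$.

**(F2)** *If a cyclic act $Mz$ is finitely presented, then the left congruence $\lambda=\{(u,v):uz=vz\}$ is finitely generated.*

This is the usual change of generators. Take a finite presentation on generators $z_i=c_iz$, numbered so that $z=dz_1$ for some $d\in M$. Let $\kappa\subseteq\lambda$ be generated by $(1,dc_1)$ and the pairs $(uc_i,vc_j)$, one for each defining relation $uz_i=vz_j$. Then $z_i\mapsto[c_i]$ defines a morphism $Mz\to M/\kappa$ sending $z$ to $[1]$. Hence $\lambda\subseteq\kappa$.

**Proof of Theorem 1.** Write $u\sim v$ if $ua^m=va^n$ for some $m,n\ge0$. This is a left congruence. It is generated by $(1,a)$, since any left congruence containing that pair relates $ua^k$ to $ua^{k+1}$. Thus the act $M/{\sim}$ is finitely presented.

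Suppose that $M$ is left coherent. By (F2), applied to the subact generated by $[b]$, the left congruence
$$\lambda=\{(u,v):uw_m=vw_n\text{ for some }m,n\ge0\}$$
has a finite symmetric generating set $H$. Multiplying an equation $xw_m=yw_n$ on the right by $a$ raises both indices by one. So there is a single $N$ such that each $(x,y)\in H$ satisfies $xw_N=yw_k$ for some $k$, depending on the pair.

For such a pair and any $t\in M$, if $tx\in\Sigma_N$ then
$$w_N=txw_N=tyw_k .$$
By (A) we have $k=N$, and the same equation now says that $ty\in\Sigma_N$.

Since $1\in\Sigma_N$, (F1) shows that the $\lambda$-class of $1$ is contained in $\Sigma_N$. But by the definition of $\lambda$, that class contains every $\Sigma_n$. This contradicts (B). ∎

**Proof of Theorem GJ.** If $w_m\in Mw_n$, then every right identity of $w_n$ is a right identity of $w_m$, so $w_m\le_E w_n$. Thus (3)(i) gives (A). By (3)(ii), $\Sigma_{i+1}\ne\Sigma_i$ for all $i$, which gives (B). Apply Theorem 1. ∎

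The right-handed version [GJ, Theorem 4.4] follows by passing to opposite monoids.

**Remark.** Neither hypothesis of Theorem 1 can be dropped. The free monoid on $\{a,b\}$ satisfies (A) and is coherent [GHR]. The free inverse monoid on $\{a\}$ satisfies (B) with $b=1$ and is coherent [GJ, Section 8].

## 3. Applications

A slightly stronger form of (A) passes to every overmonoid.

**Corollary 2.** *Let $K$ be a monoid containing elements $a,b$ that satisfy (B), and elements $f_0,f_1,\dots$ such that*

- **(A′)** *$w_mf_n=w_m$ if and only if $m=n$.*

*Then no monoid containing $K$ as a subsemigroup is left coherent.*

*Proof.* Let $M$ be such a monoid. The stabilisers in $M$ intersect $K$ in the stabilisers in $K$, so (B) holds in $M$. If $w_m=uw_n$ with $u\in M$, then $w_mf_n=uw_nf_n=w_m$, so $m=n$. Thus (A) holds in $M$. ∎

**Corollary 3.** *Let $|X|\ge2$.*

*(a) The free inverse, free ample and free Ehresmann monoids on $X$ do not embed, even as semigroups, in any left coherent or right coherent monoid.*

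*(b) The free left ample, free left Ehresmann and free left $h$-Ehresmann monoids on $X$ are not left coherent.*

Part (b), and the non-coherence of the monoids in (a) themselves, are the results of [GH], [GJ] and [H] mentioned above.

*Proof.* All six classes have an operation $^+$ satisfying $s^+s=s$. Those in (a) also have an operation $^*$ satisfying $ss^*=s$. Each class contains all inverse monoids, with $s^+=ss^{-1}$ and $s^*=s^{-1}s$.

Let $G$ be the free group on $X$. Let $Q$ be the inverse monoid of pairs $(A,g)$ with $A\subseteq G$ and $g\in G$, where
$$(A,g)(B,h)=(A\cup gB,gh),\qquad (A,g)^+=(A,1),\qquad (A,g)^*=(g^{-1}A,1).$$
Let $M$ be any of the six free objects. There is a morphism $s\mapsto\bar s$ from $M$ to $Q$, preserving the unary operations of $M$, with $\bar x=(\{1,x\},x)$ for $x\in X$. Choose distinct $a,b\in X$. Then $\bar w_n=(P_n,ba^n)$, where $P_n$ is the set of prefixes of $ba^n$.

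The element $w_{n+1}^+$ lies in $\Sigma_{n+1}$. It does not lie in $\Sigma_n$, because $w_{n+1}^+w_n$ has image $(P_{n+1},ba^n)\ne\bar w_n$. This gives (B).

For $m\ne n$, the first coordinate of $\bar w_m\bar w_n^*$ contains $ba^{m-n}b^{-1}\notin P_m$. Hence $\bar w_m\bar w_n^*\ne\bar w_m$, and in particular $\bar w_m\notin Q\bar w_n$. This gives (A) in $M$ and proves (b).

In the cases listed in (a), the same inequality gives (A′) with $f_n=w_n^*$, so Corollary 2 applies. These three monoids are isomorphic to their opposites, so the right-handed statement follows too. ∎

## 4. Embedding and weak coherence

Write $\mathrm{FE}(X)$ and $\mathrm{FLE}(X)$ for the free Ehresmann and free left Ehresmann monoids on a set $X$. We use Kambites' description of them.

A *tree* is a finite tree with directed edges labelled by $X$, together with a *start* vertex and an *end* vertex. There must be a directed path from start to end, possibly empty, called the *trunk*. In a *left tree*, every vertex is reachable from the start by a directed path. Morphisms preserve directions, labels, start and end. They therefore map trunk to trunk, preserving the position of each trunk vertex. The tree $S\times T$ is obtained by gluing the end of $S$ to the start of $T$.

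A tree is *pruned* if its only idempotent endomorphism is the identity. Kambites [K1, K2] proved the following.

- Every tree has a pruned retract, unique up to isomorphism, called its *pruning*.
- The monoid $\mathrm{FE}(X)$ consists of the isomorphism types of pruned trees, and pruning is a homomorphism from trees under $\times$ onto $\mathrm{FE}(X)$.
- The monoid $\mathrm{FLE}(X)$ is the submonoid represented by left trees.

It follows that *two trees represent the same element if and only if there are morphisms between them in both directions*. Indeed, each tree maps to and from its pruning. Also, every endomorphism of a pruned tree has an idempotent power and so is bijective. Thus pruned trees with morphisms in both directions are isomorphic.

### 4.1 The embedding

**Theorem 4** ([GJ, Section 7]). *The monoid $\mathrm{FE}(X)$ embeds in a semidirect product $Y\rtimes G$, where $Y$ is a semilattice with identity and $G$ is the free group on $X$. In particular, it embeds in an $E$-unitary inverse monoid.*

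In [GJ], the semilattice is constructed by generators and relations. We instead use the familiar fact that graphs up to homomorphic equivalence form a semilattice under coproduct (see [HN]).

*Proof.* A *$G$-graph* is an $X$-labelled directed graph with finitely many edges, whose vertex set consists of $G$ and finitely many other vertices. Call two $G$-graphs equivalent if there are morphisms in both directions fixing $G$ pointwise. Let $Y$ be the set of equivalence classes.

Let $\Gamma\vee\Delta$ be the disjoint union of $\Gamma$ and $\Delta$ with their copies of $G$ identified. This operation respects equivalence and is associative and commutative on $Y$. It is idempotent, since $\Gamma\vee\Gamma$ contains $\Gamma$ and folds onto it. Its identity is the edgeless graph on $G$. The group $G$ acts on $Y$ by automorphisms, with $g$ renaming each vertex $h\in G$ as $gh$.

Given a tree $T$ with trunk label $t$, form a $G$-graph $\Gamma_T$ by naming the trunk vertices by the corresponding prefixes of $t$, and adding the remaining elements of $G$ as isolated vertices. Let $S$ have trunk label $s$. The prefixes of $s$ and the words $sp$, with $p$ a prefix of $t$, have only $s$ in common. Hence
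$$\Gamma_{S\times T}\cong\Gamma_S\vee s\Gamma_T .$$
A tree morphism $S\to T$ forces $s=t$ and extends to a morphism $\Gamma_S\to\Gamma_T$ fixing $G$. So $T\mapsto([\Gamma_T],t)$ is a well-defined monoid homomorphism $\mathrm{FE}(X)\to Y\rtimes G$.

Suppose that $S$ and $T$ have the same image. Then $s=t$, and there are morphisms $\Gamma_S\rightleftarrows\Gamma_T$ fixing $1$ and $t$. Restricting them to the connected components of $1$ gives tree morphisms $S\rightleftarrows T$. So $S$ and $T$ represent the same element. ∎

### 4.2 Weak coherence

**Theorem 5.** *For every set $X$, both $\mathrm{FE}(X)$ and $\mathrm{FLE}(X)$ are weakly left and weakly right coherent.*

The result for $\mathrm{FLE}(X)$ is proved in [GJ, Section 6]. The case of $\mathrm{FE}(X)$ is posed as a question in [GJ, Section 8], and I know of no earlier answer.

We use Gould's criterion [G, Corollary 3.3] and its dual. It says that a monoid $M$ is weakly right coherent if and only if, for all $S,T\in M$, the right congruence $\mathbf r(T)=\{(U,V):TU=TV\}$ and the possibly empty right ideal $SM\cap TM$ are finitely generated. The device of moving a root along the trunk comes from the proof of abundance in [K1].

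*Proof.* Let $M$ be either monoid. For $\mathrm{FLE}(X)$ we use only left trees as representatives. Products and equations below are in $M$, while $\times$ denotes gluing of representatives.

Let $|T|$ be the trunk length of $T$. For $0\le k\le|T|$, obtain $k\backslash T$ by moving the start $k$ steps along the trunk. When $M=\mathrm{FLE}(X)$, also delete all vertices not reachable from the new start by a directed path. Morphisms preserve trunk positions and directed paths, so this operation is well defined on $M$. Moreover,
$$k\backslash(TU)=(k\backslash T)U\quad(k\le|T|),\qquad T\,(|T|\backslash T)=T.\tag{$\ast$}$$
The first identity already holds for the glued trees. The second holds because the second factor folds back into $T$.

*Annihilators.* Put $e=|T|\backslash T$. By $(\ast)$, we have $Te=T$, and $TU=TV$ implies $eU=eV$. Hence $\mathbf r(T)$ is generated by $(1,e)$.

*Intersections.* We may assume that $k=|S|\le|T|$. Put $T'=S(k\backslash T)$, so that $|T'|=|T|$. If $SU=TV$, then $(\ast)$ gives $(k\backslash S)U=(k\backslash T)V$, and so
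$$T'V=S(k\backslash S)U=SU=TV.$$
Since $T'\in SM$, it follows that
$$SM\cap TM=\{TV:V\in M,\ TV=T'V\}.$$

Fix trees representing $T$ and $T'$, with $r$ edges in total. Suppose that $TV=T'V$, and take morphisms
$$\varphi:T\times V\to T'\times V,\qquad \psi:T'\times V\to T\times V.$$
Both preserve the gluing vertex $v$, because $|T|=|T'|$. Let $f$ be the subgraph $(\varphi(T)\cap V)\cup(\psi(T')\cap V)$ of $V$. It is connected and contains $v$. Regard it as a tree with start and end $v$. It is a left tree if $V$ is.

Since $f$ folds into $V$, we have $fV=V$. The restrictions $\varphi|_T$ and $\psi|_{T'}$, extended by the identity on $f$, are morphisms $T\times f\rightleftarrows T'\times f$. Therefore
$$Tf=T'f\in SM\cap TM\qquad\text{and}\qquad TV=(Tf)V.$$
But $f$ has at most $r$ edges, and all its labels occur in $T$ or $T'$. So only finitely many elements $Tf$ arise, and they generate $SM\cap TM$. Thus $M$ is weakly right coherent.

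*The left-hand side.* Define $T/k$ by moving the end $k$ steps back along the trunk, deleting nothing. This preserves left trees, is well defined on $M$, and satisfies the mirror images of $(\ast)$:
$$(UT)/k=U(T/k)\quad(k\le|T|),\qquad (T/|T|)\,T=T.$$
The mirror image of the argument above now applies, with morphisms $V\times T\rightleftarrows V\times T'$ and with $f$ rooted at the end $v$ of $V$.

It remains to check that $f$ is a left tree when $M=\mathrm{FLE}(X)$. As $T$ is a left tree, every vertex of $\varphi(T)$ is reachable from $v$ by a directed path in $\varphi(T)$. If the vertex lies in $V$, then so does this path. The same holds for $\psi(T')$. Hence $f$ is a left tree, and $M$ is weakly left coherent. ∎
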